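\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\CE}{\mathcal E}
\newcommand{\CM}{\mathcal M}
\newcommand{\CC}{\mathcal C}
\newcommand{\bd}{\mathbf d}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ein}{Ein}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{\bf Rotating bodies in equilibrium under gravitational attraction and spin-spin repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether rotating bodies which are separated by a plane, with vacuum between them, can be in equilibrium in general relativity when their matter obeys the dominant and strong energy conditions. We prove that they can. For every $N\ge2$ and $w>\frac14$ we construct a smooth, stationary, axisymmetric, asymptotically flat and geodesically complete spacetime containing $N$ coaxial, rigidly rotating discs, without any strut, in which the principal stresses are at most $w$ times the energy density. The discs can be realized as prestressed elastic solids with subluminal sound speeds. For $N=2$ they are mirror images of each other, so the non-existence theorems of Beig--Schoen and Beig--Gibbons--Schoen do not extend to aligned spins. We also show that in the linearized theory the force is always attractive when $w<\frac2{\sqrt3}-1$.
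\end{abstract}

\noindent{\it 2020 Mathematics Subject Classification:} 83C05, 83C20, 83C55, 35Q76.\smallskip

\noindent{\it Keywords:} Einstein equations, stationary $N$-body problem, spin-spin interaction, energy conditions, elliptic systems, relativistic elasticity.

\tableofcontents

\section{Introduction}

This article is concerned with stationary, asymptotically flat solutions of the Einstein equations
\begin{equation}\label{ein}
\Ein(g):=\Ric(g)-\tfrac12R(g)\,g=T
\end{equation}
in $\R^4$, in units where $c=8\pi G=1$, when $T$ is supported in several disjoint bodies. Two effects compete in such a system. The masses attract each other, while bodies which turn in the same direction about a common axis repel each other. The \emph{balance problem} asks whether the second effect can compensate the first for physically reasonable bodies separated by a plane; see \cite{Be} and the introduction of \cite{He}. In Newtonian gravity such an equilibrium is impossible. The separating plane is part of the question: without it there exist static configurations, both in Newton's theory and in Einstein's \cite{AS}.

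Since every metric solves \eqref{ein} for some $T$, the problem has content only under an energy condition. For $w>0$ we say that $T$ satisfies $(E_w)$ at a point if, in some orthonormal frame $(u,v_1,v_2,v_3)$ with $u$ timelike,
\begin{equation}\tag{$E_w$}
T=\mu\,u\otimes u+\sum_{a=1}^3p_a\,v_a\otimes v_a\qquad\text{with }\ |p_a|\le w\mu .
\end{equation}
Here vectors and covectors are identified by the metric. If $w\le\frac13$, this implies the dominant energy condition $|p_a|\le\mu$ and the strong energy condition $\mu+p_a\ge0$, $\mu+\sum p_a\ge0$. The latter is the usual way of saying that the matter is gravitationally attractive.

Most known results are negative. The static case goes back to Bach and Weyl \cite{BW}, who found a conical singularity, or strut, on the axis between the bodies; see also M\"uller zum Hagen \cite{MzH}. Beig and Schoen \cite{BS} excluded static bodies separated by a totally geodesic surface, and in particular mirror symmetric pairs. Beig, Gibbons and Schoen \cite[Theorem 4.1]{BGS} extended this to stationary spacetimes, provided that the gravitomagnetic $2$-form pulls back to zero on the surface. Their theorem covers symmetric pairs with opposite spins. It leaves aside aligned spins, for which the spin-spin force is repulsive.

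For aligned spins, Wald \cite{Wa} computed the force on a spinning test body and found no balance in that approximation, and Pfister and Schedel \cite{PS} examined rotating spherical shells in weak fields. Dietz and Hoenselaers \cite{DH} obtained balanced double-Kerr solutions, but their constituents are naked singularities. For vacuum black holes balance is impossible. This was proved for two components by Neugebauer and Hennig \cite{NH} and by Chru\'sciel, Eckstein, Nguyen and Szybka \cite{CENS}, and recently for any number of coaxial components by Han, Khuri, Weinstein and Xiong \cite{HKWX}, who show that the force is always attractive. Balanced pairs have been found numerically when an additional field fills the space between them \cite{HR}. As far as we know, the problem has remained open for regular material bodies with aligned spins surrounded by vacuum.\medskip

Our main result is that, for such bodies, the answer is positive. We denote the points of $\R^4$ by $(t,x)$ with $x=(y,z)\in\R^2\times\R$, the polar coordinates of $y$ by $(\rho,\phi)$, and the Minkowski metric by $\eta$.

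\begin{theorem}\label{main}
Let $N\ge2$ and $w>\frac14$. There exist a $C^\infty$ Lorentzian metric $g$ on $\R^4$ and compact convex solids of revolution $K_1,\dots,K_N\subset\R^3$ about the $z$-axis, contained in pairwise disjoint closed horizontal slabs, with the following properties.\smallskip

\noindent(i) The fields $\partial_t$ and $\partial_\phi$ are Killing, $\partial_t$ is everywhere timelike, and $z\mapsto-z$ is an isometry which exchanges $K_i$ and $K_{N+1-i}$. The spacetime is asymptotically flat with positive mass, globally hyperbolic and geodesically complete.\smallskip

\noindent(ii) The tensor $T=\Ein(g)$ vanishes outside $\R\times\bigcup_iK_i$.\smallskip

\noindent(iii) The Killing field $\xi=\partial_t+\partial_\phi$ is timelike on each $K_i$. In the interior of $K_i$ the tensor $T$ satisfies $(E_w)$, with $\mu>0$ and $u=\xi/\sqrt{-g(\xi,\xi)}$.\smallskip

\noindent Furthermore, for any $m$, the metric $g$ can be taken arbitrarily close to $\eta$ in $C^m(\R^4)$.
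\end{theorem}

Thus all the bodies rotate rigidly with the same angular velocity, and for $w<\frac13$ both energy conditions hold strictly inside them. When $N=2$ the plane $z=0$ is totally geodesic and lies in the vacuum region. Therefore the assumption on the gravitomagnetic form in \cite[Theorem 4.1]{BGS} cannot be removed, even for axisymmetric weak fields satisfying the strong energy condition.

The tensor $T$ is read off from the metric, as in Synge's method \cite{Sy}, but it also derives from a causal Lagrangian model of matter. An elastic body, in the sense of \cite{BSch}, is a submersion $X$ from a world tube onto a $3$-manifold, with timelike fibres, which is a critical point of $\int\varrho(X,H)\,dv_g$. Here $H^{AB}=g^{-1}(dX^A,dX^B)$ and $\varrho$ is the constitutive law. Its energy-momentum tensor is
\begin{equation}\label{elastic}
2\frac{\partial\varrho}{\partial H^{AB}}\,dX^A\otimes dX^B-\varrho\,g .
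\end{equation}
A single rotating elastic body was constructed in \cite{ABS}.

\begin{theorem}\label{elas}
Assume $\frac14<w\le\frac13$. In the interior of each $K_i$ there exists a smooth constitutive law for which the spacetime of Theorem \ref{main} solves the Einstein-elastic equations. All the sound speeds of the solution lie in $\big[\frac12,\sqrt{5/8}\,\big]$.
\end{theorem}

This material is inhomogeneous and prestressed, and its law is chosen to fit the solution. Its tensions are comparable with its energy density, hence far beyond those of ordinary solids. Some stress of this size is unavoidable at the linear level. In the linearized theory a stationary source $T'$ creates, in the harmonic gauge, the field $h'=\frac1{2\pi|x|}*\big(T'-\frac12(\tr T')\eta\big)$. The downward force which it exerts on a source $T$ is
\begin{equation}\label{linforce}
\mathcal F(T,T')=-\frac12\int T^{\alpha\beta}\partial_zh'_{\alpha\beta}\,dx
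=\frac1{8\pi}\iint B\big(T(x),T'(x')\big)\frac{z-z'}{|x-x'|^3}\,dx\,dx',
\end{equation}
where $B(T,T')=2T^{\alpha\beta}T'_{\alpha\beta}-\tr T\,\tr T'$.

\begin{theorem}\label{lin}
Let $T$ and $T'$ be nonzero, continuous and independent of $t$, with compact supports in $\{z>0\}$ and $\{z<0\}$ respectively. If both satisfy $(E_w)$ with respect to $\eta$ and $w<\frac2{\sqrt3}-1\approx0.155$, then $\mathcal F(T,T')>0$.
\end{theorem}

The number $\frac14$ in Theorem \ref{main} has a simple origin. Take two identical thin discs, each held against the centrifugal force by an isotropic horizontal tension. We show that when they almost touch, their attraction is a positive multiple of
\[
\int_{\R^2}\bar\mu\,(\bar\mu-4\bar\tau)\,dy ,
\]
where $\bar\mu$ and $\bar\tau$ are the surface energy density and the surface tension. If the tension is large enough, the discs repel each other at short distance, whereas they always attract at long distance. This is proved in Section 2. In Section 3 we solve the nonlinear equations and choose the distances so that all the struts disappear exactly. The energy condition is delicate near the boundary of the bodies, where the density vanishes to infinite order, so every error term must be bounded pointwise by the density itself. These estimates are put together in Section 4.

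Throughout, $C$ and $c$ stand for positive constants which are independent of the small parameter $\eps$ and of the positions of the bodies. We write $y^\perp=(-y_2,y_1)$ and $\langle x\rangle=(1+|x|^2)^{1/2}$.

\section{Rotating discs in the linear approximation}

\subsection{A disc under tension}

We may assume that $\frac14<w\le\frac13$, and we fix $\gamma\in(0,\frac12)$ such that
\begin{equation}\label{gamma}
\frac1{2\gamma+3}<w .
\end{equation}
Let $\chi\in C^\infty(\R)$ be nondecreasing, equal to $0$ on $(-\infty,1]$, positive on $(1,\infty)$ and equal to $1$ on $[2,\infty)$. For an integer $l\ge2$ we put
\[
\Lambda(s)=s_+^\gamma\chi(ls),\qquad \Lambda_1(s)=\frac12\int_0^s\Lambda,\qquad \Lambda_2(s)=\frac12\int_0^s\Lambda_1 .
\]
These functions are smooth and nondecreasing, and $\Lambda_2\le\Lambda_1\le\Lambda$ on $(-\infty,1]$. For $0<\delta\le1$ we define
\begin{equation}\label{profile}
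q=1-\rho^2-\Big(\frac z\delta\Big)^{2l},\qquad n=\frac{\Lambda(q)}\delta,\qquad \tau=\frac{\Lambda_1(q)}\delta,\qquad b=\frac{\Lambda_2(q)}\delta .
\end{equation}
Their common support $K=\{q\ge\frac1l\}$ is compact, convex and contained in $\{|z|<\delta\}$, and $n>0$ in its interior. There holds
\begin{equation}\label{radial}
\tau_\rho=-\rho n,\qquad b_\rho=-\rho\tau ,
\end{equation}
and, with $C$ depending on $l$ and $\delta$,
\begin{equation}\label{dom}
\tau+|\nabla\tau|+b+|\nabla b|+|\nabla^2b|\le Cn .
\end{equation}
The model for our bodies is the tensor
\begin{equation}\label{T0}
T_0=n\,(dt-\rho^2d\phi)^2-\tau\,(-dt^2+|dy|^2).
\end{equation}
With respect to $\eta$ it has the timelike eigenvector $\xi$ on $K$, the principal stresses $(-\tau,-\tau,0)$, and the energy density $\mu_0=(1-\rho^2)n+\tau$. The first relation in \eqref{radial} says that the tension balances the centrifugal force. Since $\chi$ is nondecreasing, $(2\gamma+2)\Lambda_1(s)\le s\Lambda(s)$. As $\frac1l\le q\le1-\rho^2$ on $K$, we infer that
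\begin{equation}\label{ratio}
0\le\tau\le\frac{\mu_0}{2\gamma+3},\qquad \mu_0\ge\frac nl .
\end{equation}
The active mass density and the momentum density are
\begin{equation}\label{sigma}
\sigma=(1+\rho^2)n-\tau\ge\frac n2,\qquad j=n\,y^\perp .
\end{equation}
A bar denotes integration in $z$ over $\R$. The functions $\bar n,\bar\tau,\bar\mu_0,\bar\sigma$ and $\bar j$ do not depend on $\delta$.

\begin{lemma}\label{contact}
There holds
\begin{equation}\label{I}
I:=\int_{\R^2}\big(\bar\sigma^2-4|\bar j|^2\big)dy=\int_{\R^2}\bar\mu_0(\bar\mu_0-4\bar\tau)\,dy ,
\end{equation}
and $I<0$ if $l$ is large enough.
\end{lemma}

\begin{proof}
By \eqref{sigma},
\[
\bar\sigma^2-4\rho^2\bar n^2=\big((1-\rho^2)\bar n-\bar\tau\big)^2-4\rho^2\bar n\bar\tau=(\bar\mu_0-2\bar\tau)^2-4\rho^2\bar n\bar\tau .
\]
By \eqref{radial}, $\int4\rho^2\bar n\bar\tau\,dy=-2\int y\cdot\nabla(\bar\tau^2)\,dy=4\int\bar\tau^2dy$. This gives \eqref{I}. When $l\to\infty$ we have, boundedly and pointwise in $\{\rho<1\}$,
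\[
\bar n\to2(1-\rho^2)^\gamma,\qquad \bar\tau\to\tau_\infty:=\frac{(1-\rho^2)^{\gamma+1}}{\gamma+1},\qquad \bar\mu_0\to(2\gamma+3)\tau_\infty .
\]
Hence $I\to(2\gamma+3)(2\gamma-1)\int_{\rho<1}\tau_\infty^2dy$, which is negative since $\gamma<\frac12$.
\end{proof}

From now on $l$ is fixed so that $I<0$.

\subsection{The force between the discs}

For $d\ge2\delta$ we set
\begin{equation}\label{Phi}
\Phi(d,\delta)=\frac1{2\pi}\iint_{K\times K}\frac{\big(\sigma(x)\sigma(x')-4j(x)\cdot j(x')\big)(d+z-z')}{\big(|y-y'|^2+(d+z-z')^2\big)^{3/2}}\,dx\,dx' .
\end{equation}
We shall see in Section 3 that this is, up to a positive factor, the leading term of the attraction between two discs whose centres are at distance $d$. The contribution of $\sigma$ is positive, so any repulsion is due to the rotation.

\begin{lemma}\label{pair}
The function $\Phi$ extends continuously to $\{0\le\delta\le1,\ d\ge2\delta\}$, and $\Phi(0,0)=I$. There exists $L>3$ such that $\Phi(d,\delta)>0$ for all $d\ge L$ and $0\le\delta\le1$.
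\end{lemma}

\begin{proof}
The functions $\sigma^s(y)=\delta\sigma(y,\delta s)$ and $j^s(y)=\delta j(y,\delta s)$ are independent of $\delta$ and bounded in $L^2(\R^2)$. The Poisson semigroup $(\mathcal P_a)_{a\ge0}$ of $\R^2$ has the kernel $\frac a{2\pi}(|y|^2+a^2)^{-3/2}$. Therefore
\[
\Phi(d,\delta)=\int_{-1}^1\!\int_{-1}^1\Big(\big\langle\sigma^s,\mathcal P_{d+\delta(s-s')}\sigma^{s'}\big\rangle_{L^2}-4\big\langle j^s,\mathcal P_{d+\delta(s-s')}j^{s'}\big\rangle_{L^2}\Big)ds\,ds' .
\]
The first assertion follows, because $\mathcal P_a$ is a strongly continuous semigroup of contractions of $L^2$. Since $\int j\,dx=0$, we have $2\pi d^2\Phi(d,\delta)\to(\int\bar\sigma\,dy)^2>0$ as $d\to\infty$, uniformly in $\delta$. This proves the second assertion.
\end{proof}

To $\bd=(d_1,\dots,d_{N-1})$ in the cube $\CC=[3\delta,L]^{N-1}$ we associate the heights $z_1<\dots<z_N$ defined by $z_{i+1}-z_i=d_i$ and $z_1+z_N=0$. The linearized force across the $i$-th gap is
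\begin{equation}\label{Fi}
F_i(\bd)=\sum_{r\le i<s}\Phi(z_s-z_r,\delta)\qquad(0\le i\le N),
\end{equation}
where $r,s\in\{1,\dots,N\}$. In particular $F_0=F_N=0$.

\begin{lemma}\label{faces}
If $\delta>0$ is small enough, then for all $\bd\in\CC$ and $1\le i\le N-1$,
\begin{equation}\label{signs}
F_i(\bd)>0\ \text{ if }d_i=L,\qquad (2F_i-F_{i-1}-F_{i+1})(\bd)<0\ \text{ if }d_i=3\delta .
\end{equation}
\end{lemma}

\begin{proof}
If $d_i=L$, all the terms of \eqref{Fi} are positive. Next, omitting the argument $\delta$,
\begin{align*}
2F_i-F_{i-1}-F_{i+1}=2\Phi(d_i)&+\sum_{s>i+1}\big(\Phi(z_s-z_i)-\Phi(z_s-z_{i+1})\big)\\
&+\sum_{r<i}\big(\Phi(z_{i+1}-z_r)-\Phi(z_i-z_r)\big).
\end{align*}
By Lemma \ref{pair}, $\Phi$ is uniformly continuous for $d\le NL$. Hence, if $d_i=3\delta$, the right-hand side tends to $2I<0$ as $\delta\to0$, uniformly with respect to the other distances.
\end{proof}

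\subsection{Proof of Theorem \ref{lin}}

It suffices to prove that $B(T,T')>0$ whenever $T$ and $T'$ satisfy $(E_w)$ with $\mu=\mu'=1$. We write
\[
\tilde T=T+w\eta=(1-w)\,u\otimes u+\sum_a(p_a+w)\,v_a\otimes v_a,\qquad \lambda=\sum_a(p_a+w),
\]
and similarly for $T'$. All the coefficients are nonnegative, and $0\le\lambda,\lambda'\le6w\le1$. For unit vectors $v,v'$ we have $B(v\otimes v,v'\otimes v')=2\eta(v,v')^2-\eta(v,v)\eta(v',v')$. This is at least $1$ if at least one of the two vectors is timelike, and at least $-1$ if both are spacelike. Thus
\[
B(\tilde T,\tilde T')\ge(1-w)^2+(1-w)(\lambda+\lambda')-\lambda\lambda' .
\]
Moreover $B(\eta,S)=-2\tr S$ for every symmetric $S$, and $\tr\tilde T=\lambda-(1-w)$. Consequently
\begin{align*}
B(T,T')&=B(\tilde T,\tilde T')+2w(\tr\tilde T+\tr\tilde T')-8w^2\\
&\ge1-6w-3w^2+(1+w)(\lambda+\lambda')-\lambda\lambda'\ \ge\ 1-6w-3w^2 ,
\end{align*}
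which is positive for $w<\frac2{\sqrt3}-1$.\qed\medskip

\noindent{\it Remark.} For two translates of $T_0$ the force \eqref{linforce} equals $\frac14\Phi$. Indeed $B=\sigma\sigma'-4j\cdot j'+2(S_{ab}S'_{ab}-\tr S\tr S')$, where $S=(\Delta_yb)|dy|^2-\nabla_y^2b$ is the spatial part of $T_0$. The last bracket contributes nothing, as one sees by integrating by parts in $y$ and $y'$.

\section{The nonlinear equations}

We fix $\delta$ as in Lemma \ref{faces}. For $\bd\in\CC$ we put $K_i=K+(0,0,z_i)$. Henceforth $n,\tau,b,\sigma,j,\mu_0$ and $T_0$ denote the sums of the $N$ corresponding translates. As the supports are disjoint, \eqref{radial}--\eqref{sigma} remain valid.

An axisymmetric function is regarded as a function of $(\rho,z)\in\R^2$ which is even in $\rho$. For $D=3$ or $5$ it lifts to $\R^D=\R^{D-1}\times\R$, where the Laplacian acts on it as
\[
\Delta_D=\partial_\rho^2+\frac{D-2}\rho\,\partial_\rho+\partial_z^2 .
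\]
We recall that the $C^{m,1/2}$ norms of an even function and of its lifts are equivalent. This is seen by subtracting the Taylor polynomial at a point of the axis, which is a polynomial in $\rho^2$ and $z$, and rescaling. The symbol $\dv$ denotes the flat divergence of the $(\rho,z)$-plane.

\subsection{The Ricci tensor}

We look for $g$ in the form
\begin{equation}\label{metric}
g=-e^{2\nu}dt^2+\rho^2e^{-2\nu}(d\phi-\omega\,dt)^2+e^{2k-2\nu}\big(d\rho^2+A^2dz^2\big),
\end{equation}
with axisymmetric functions $\nu,\omega,k$ and $A>0$. For $A=1$ this is the classical Weyl--Lewis--Papapetrou metric, written as in \cite{BaW}. The factor $A$ will produce the tension. Put $P=\frac14\rho^2e^{-4\nu}$ and
\begin{align}
\CE_A&=\rho^{-1}(\rho A\nu_\rho)_\rho+(A^{-1}\nu_z)_z-2P\big(A\omega_\rho^2+A^{-1}\omega_z^2\big),\label{EA}\\
\CM_A&=e^{4\nu}\Big(\rho^{-3}\big(\rho^3e^{-4\nu}A\omega_\rho\big)_\rho+\big(e^{-4\nu}A^{-1}\omega_z\big)_z\Big).\label{MA}
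\end{align}
We denote by $\CE=\Delta_3\nu-2P|\nabla\omega|^2$ and $\CM=\Delta_5\omega-4\nabla\nu\cdot\nabla\omega$ the same expressions with $A$ replaced by $1$. We also set
\[
f_1=\CE\nu_\rho-P\CM\omega_\rho,\qquad f_2=\CE\nu_z-P\CM\omega_z,\qquad Q=d\nu^2-P\,d\omega^2,
\]
and we introduce the $1$-forms
\begin{equation}\label{theta}
\vartheta=\rho(Q_{\rho\rho}-Q_{zz})\,d\rho+2\rho Q_{\rho z}\,dz,\qquad \kappa=\kappa_1d\rho+\kappa_2dz=dk-\vartheta .
\end{equation}
Finally, let $e_0=e^{-\nu}(\partial_t+\omega\partial_\phi)$ and $e_1=\rho^{-1}e^\nu\partial_\phi$, which are orthonormal for $g$.

\begin{lemma}\label{ricci}
In $\{\rho>0\}$ the planes spanned by $(e_0,e_1)$ and by $(\partial_\rho,\partial_z)$ are orthogonal for $\Ric(g)$. With $\alpha=k-\nu$,
\begin{equation}\label{Rkill}
\begin{gathered}
Ae^{2\alpha}\Ric(e_0,e_0)=\CE_A,\qquad Ae^{2\alpha}\Ric(e_1,e_1)=\CE_A-\frac{A_\rho}\rho,\\
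Ae^{2\alpha}\Ric(e_0,e_1)=\tfrac12\rho e^{-2\nu}\CM_A .
\end{gathered}
\end{equation}
Furthermore
\begin{equation}\label{curl}
d\vartheta=2\rho f_2\,d\rho\wedge dz ,
\end{equation}
and, if $A=1$,
\begin{equation}\label{Rmer}
R_{\rho\rho}-\frac{\kappa_1}\rho=R_{zz}+\frac{\kappa_1}\rho=\CE-2\rho f_1-\dv\kappa,\qquad R_{\rho z}=\frac{\kappa_2}\rho .
\end{equation}
\end{lemma}

\begin{proof}
Let $G$ be the $(t,\phi)$-block of $g$, so that $\det G=-\rho^2$. Let $\mathfrak m$ be the $(\rho,z)$-block and $J=G^{-1}dG$. The standard formulas for a block metric independent of $(t,\phi)$ say that the mixed components of $\Ric$ vanish, and that its two blocks are
\begin{equation}\label{reduction}
R^a{}_b=-\frac1{2\rho}\dv_{\mathfrak m}(\rho J^a{}_b),\qquad \Ric(\mathfrak m)-\nabla^2_{\mathfrak m}\ln\rho-\frac14\tr(J\otimes J).
\end{equation}
Here
\[
J^t{}_t=2d\nu-4P\omega\,d\omega,\qquad J^t{}_\phi=4P\,d\omega,\qquad \tr J=2\,d\ln\rho .
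\]
Since $\Ric(e_0,e_0)=-R^t{}_t-\omega R^t{}_\phi$, $\Ric(e_0,e_1)=-\rho^{-1}e^{2\nu}R^t{}_\phi$ and $\Ric(e_1,e_1)-\Ric(e_0,e_0)=R^a{}_a$, we obtain \eqref{Rkill}.

For any functions $p$ and $v$, the form $\theta=p(v_\rho^2-v_z^2)d\rho+2pv_\rho v_zdz$ satisfies
\[
\dv\theta=2v_\rho\dv(p\nabla v)-p_\rho|\nabla v|^2,\qquad d\theta=\big(2v_z\dv(p\nabla v)-p_z|\nabla v|^2\big)d\rho\wedge dz .
\]
We apply this to $(p,v)=(\rho,\nu)$ and to $(p,v)=(\rho P,\omega)$, for which $\dv(p\nabla v)$ equals $\rho\Delta_3\nu$ and $\rho P\CM$ respectively. Subtracting, we get \eqref{curl} and
\begin{equation}\label{divtheta}
\dv\vartheta=2\rho f_1-|\nabla\nu|^2+3P|\nabla\omega|^2 .
\end{equation}
Finally $\frac14\tr(J\otimes J)=2Q-2\,d\nu\,d\ln\rho+(d\ln\rho)^2$. If $A=1$, the second block in \eqref{reduction} therefore has the components
\begin{gather*}
R_{\rho\rho}=\Delta_3\nu-\dv dk+\frac{k_\rho}\rho-2Q_{\rho\rho},\qquad R_{zz}=\Delta_3\nu-\dv dk-\frac{k_\rho}\rho-2Q_{zz},\\
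R_{\rho z}=\frac{k_z}\rho-2Q_{\rho z}.
\end{gather*}
Inserting $dk=\vartheta+\kappa$ and \eqref{divtheta} yields \eqref{Rmer}.
\end{proof}

\subsection{Construction of the potentials}

For small $\eps>0$ we take $A=1+\eps b$ and consider the system
\begin{equation}\label{system}
\CE_A=\frac\eps2\big(n(1+V^2)-\tau\big),\qquad \CM_A=-2\eps n(1-\omega),\qquad\text{where }V=\rho e^{-2\nu}(1-\omega).
\end{equation}
It does not involve $k$. Its right-hand sides are chosen so that the rotation is exactly rigid.

\begin{lemma}\label{rigid}
If $(\nu,\omega)$ solves \eqref{system}, then, whatever $k$ is, $\xi$ is an eigenvector of $\Ein(g)$ in $\{\rho>0\}$.
\end{lemma}

\begin{proof}
We have $\xi=e^\nu(e_0+Ve_1)$, so $\xi^\perp$ is spanned by $Ve_0+e_1$, $\partial_\rho$ and $\partial_z$. Since $A_\rho=-\eps\rho\tau$, \eqref{Rkill} gives
\[
Ae^{2\alpha}\big(\Ric(e_0,e_0)+\Ric(e_1,e_1)\big)=\eps n(1+V^2),\qquad Ae^{2\alpha}\Ric(e_0,e_1)=-\eps nV .
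\]
Hence $\Ric(e_0+Ve_1,Ve_0+e_1)=0$, and $\Ric(\xi,\cdot)$ vanishes on $\xi^\perp$.
\end{proof}

Let $\nu_1$ and $\omega_1$ be the solutions, tending to $0$ at infinity, of $\Delta_3\nu_1=\frac12\sigma$ and $\Delta_5\omega_1=-2n$. The Laplacian of $\omega_1y^\perp$ in $\R^3$ is $(\Delta_5\omega_1)y^\perp=-2j$, so that
\begin{equation}\label{newton}
\nu_1(x)=-\frac1{8\pi}\int\frac{\sigma(x')}{|x-x'|}\,dx',\qquad \omega_1(x)\,y^\perp=\frac1{2\pi}\int\frac{j(x')}{|x-x'|}\,dx' .
\end{equation}

\begin{proposition}\label{pot}
For $\eps>0$ small enough and every $\bd\in\CC$, system \eqref{system} has a smooth axisymmetric solution such that
\begin{equation}\label{decay}
|\nabla^m\nu|\le C_m\eps\langle x\rangle^{-1-m},\qquad |\nabla^m\omega|\le C_m\eps\langle x\rangle^{-3-m}\qquad(m\ge0),
\end{equation}
\begin{equation}\label{first}
\|\nu-\eps\nu_1\|_{C^2}+\|\omega-\eps\omega_1\|_{C^2}\le C\eps^2 .
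\end{equation}
It depends continuously on $\bd$ in $C^2$, and it is even in $z$ if $d_i=d_{N-i}$ for all $i$. Moreover $\nu=-\frac M{8\pi|x|}+O(|x|^{-2})$ at infinity for some $M>0$, and this expansion can be differentiated.
\end{proposition}

\begin{proof}
Let $C^{m,1/2}_\beta$ be the space of axisymmetric functions $v$ with finite norm
\[
\sup_x\,\langle x\rangle^\beta\,\|v(x+\langle x\rangle\,\cdot\,)\|_{C^{m,1/2}(B_{1/2})}.
\]
For $0<\beta<D-2$ the operator $\Delta_D$ is an isomorphism from $C^{2,1/2}_\beta$ onto $C^{0,1/2}_{\beta+2}$. This classical fact follows from the decay of the Newtonian potential and the scaled Schauder estimates; see \cite[Section 9]{LP}. Thus $(\Delta_3,\Delta_5)$ is an isomorphism from $\mathcal X=C^{2,1/2}_{1/2}\times C^{2,1/2}_{5/2}$ onto $\mathcal Y=C^{0,1/2}_{5/2}\times C^{0,1/2}_{9/2}$. System \eqref{system} reads
\begin{equation}\label{fixed}
\Delta_3\nu=\tfrac\eps2\sigma+2P|\nabla\omega|^2+\eps S_1,\qquad \Delta_5\omega=-2\eps n+4\nabla\nu\cdot\nabla\omega+\eps S_2 .
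\end{equation}
The terms $S_1,S_2$ are supported in $\bigcup K_i$ and vanish when $\nu\equiv\omega\equiv0$. They are smooth functions of $\eps,\bd,\rho,z$ and of $\nu,\omega,\nabla\nu,\nabla\omega,\nu_{zz},\omega_{zz},\Delta_3\nu,\Delta_5\omega$. The two quadratic terms belong to $C^{0,1/2}_5$ when $(\nu,\omega)\in\mathcal X$.

Fix $C_0$ with $\|(\nu_1,\omega_1)\|_{\mathcal X}\le C_0/2$ for all $\bd\in\CC$. On the ball of radius $C_0\eps$ of $\mathcal X$, the last two terms of each equation in \eqref{fixed} define a map into $\mathcal Y$ of size $O(\eps^2)$ and with Lipschitz constant $O(\eps)$. The contraction principle gives a unique solution in this ball. It is continuous in $\bd$ and satisfies \eqref{first}. By uniqueness it is even in $z$ when the data are.

In \eqref{system} the first equation is uniformly elliptic for $\nu$ in $\R^3$, and the second for $\omega$ in $\R^5$. The principal coefficients $A^{\pm1}$ are smooth, and the other terms contain only derivatives of order at most one. By induction, the scaled Schauder estimates show that $(\nu,\omega)$ is $O(\eps)$ in $C^{m,1/2}_{1/2}\times C^{m,1/2}_{5/2}$ for every $m$.

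It follows that $\Delta_3\nu=\frac\eps2\sigma+O(\eps^2\langle x\rangle^{-5})$, with corresponding bounds on the derivatives. The Newtonian potential then gives the estimate of $\nu$ in \eqref{decay} and its expansion, with
\[
M=2\int_{\R^3}\Delta_3\nu\,dx=\eps\int_{\R^3}\sigma\,dx+O(\eps^2)>0 .
\]
In turn $\Delta_5\omega=O(\eps\langle x\rangle^{-11/2})$, which gives the estimate of $\omega$.
\end{proof}

By \eqref{dom} and \eqref{decay}, the differences $\CE_A-\CE$ and $\CM_A-\CM$ and their gradients are bounded pointwise by $C\eps^2n$. Since $V=\rho+O(\eps)$ on the bodies, \eqref{system} implies
\begin{equation}\label{EM}
\CE=\tfrac\eps2\sigma+O(\eps^2n),\qquad \CM=-2\eps n+O(\eps^2n),\qquad |\nabla\CE|+|\nabla\CM|\le C\eps(n+|\nabla n|).
\end{equation}
Consequently
\begin{equation}\label{fest}
|f_1|+|f_2|\le C\eps^2n,\qquad |\nabla f_2|\le C\eps^2(n+|\nabla n|).
\end{equation}
In particular $f_2$ is supported in $\bigcup K_i$. By \eqref{decay} we also have
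\begin{equation}\label{thest}
\|f_2\|_{C^m}\le C_m\eps^2,\qquad |\nabla^m\vartheta|\le C_m\eps^2\langle x\rangle^{-3-m}.
\end{equation}

\subsection{Choice of the distances}

In the vacuum region we need $dk=\vartheta$, and the metric is regular on the axis only if $k$ vanishes there. By \eqref{curl}, the obstructions are the integrals of $f_2$ over the bodies. This is the classical relation between forces and struts \cite{BW}.

\begin{proposition}\label{balance}
For every small enough $\eps>0$ there exists $\bd\in\CC$, with $d_i=d_{N-i}$ for all $i$, such that
\begin{equation}\label{zero}
\int_{K_i}f_2\,dx=0\qquad\text{for }i=1,\dots,N .
\end{equation}
\end{proposition}

\begin{proof}
{\it Step 1: The exact forces.} For $0\le i\le N$ we define continuous functions on $\CC$ by
\[
F_i^\eps(\bd)=\frac8{\eps^2}\sum_{s>i}\int_{K_s}f_2\,dx .
\]
Clearly $F_N^\eps=0$. The form $\vartheta$ vanishes on the axis and is $O(|x|^{-3})$. Hence \eqref{curl} and Stokes' theorem give $\int_{\R^3}f_2\,dx=\pi\int_{\rho>0}d\vartheta=0$, that is $F_0^\eps=0$. By \eqref{first}, \eqref{EM} and \eqref{newton}, on the bodies
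\begin{align*}
\eps^{-2}f_2&=\tfrac12\sigma\,\partial_z\nu_1+\tfrac12\,j\cdot\partial_z(\omega_1y^\perp)+O(\eps)\\
&=\frac1{16\pi}\int\big(\sigma(x)\sigma(x')-4j(x)\cdot j(x')\big)\frac{z-z'}{|x-x'|^3}\,dx'+O(\eps).
\end{align*}
The integrand is integrable in $(x,x')$ and antisymmetric. When we integrate over $\bigcup_{s>i}K_s$, only the points $x'\in\bigcup_{r\le i}K_r$ contribute. Therefore $F_i^\eps=F_i+O(\eps)$ uniformly on $\CC$. Since the faces of $\CC$ are compact, the strict inequalities \eqref{signs} hold for the $F_i^\eps$ when $\eps$ is small.\smallskip

\noindent{\it Step 2: A fixed point.} We use the projection argument which is customary for variational inequalities \cite{HS}. Let $\CC'$ be the compact convex set of all $\bd\in\CC$ such that $d_i=d_{N-i}$ for all $i$. If $\bd\in\CC'$, then $f_2$ is odd in $z$, and so $F_{N-i}^\eps=F_i^\eps-F_0^\eps=F_i^\eps$. Let $\Pi$ be the projection of $\R$ onto $[3\delta,L]$. The continuous map
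\[
\bd\longmapsto\big(\Pi(d_i-F_i^\eps(\bd))\big)_{1\le i\le N-1}
\]
sends $\CC'$ into itself, and has a fixed point $\bd$ by Brouwer's theorem.

If $F_i^\eps(\bd)<0$, then $d_i=L$, which contradicts \eqref{signs}. So all the $F_i^\eps(\bd)$ are nonnegative. Suppose that their maximum is positive, and let it be achieved at the index $i$. Then $1\le i\le N-1$, $d_i=3\delta$ and $2F_i^\eps-F_{i-1}^\eps-F_{i+1}^\eps\ge0$, which again contradicts \eqref{signs}. Hence all the $F_i^\eps(\bd)$ vanish, and \eqref{zero} follows.
\end{proof}

\subsection{Construction of the function $k$}

We take $\bd$ as in Proposition \ref{balance}. Inside the bodies $\vartheta$ need not be closed, so we cannot require $\kappa=0$ there. An arbitrary extension of $k$ from the vacuum region could create stresses much larger than $n$ near the boundary. We avoid this by using the homotopy formula of the Poincar\'e lemma along rays which leave the bodies.

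\begin{proposition}\label{kprop}
There exists a smooth axisymmetric function $k$, vanishing on the axis, such that $|\nabla^mk|\le C_m\eps^2\langle x\rangle^{-2-m}$ for all $m\ge0$, and such that $\kappa=dk-\vartheta$ satisfies
\begin{equation}\label{kappa}
\frac{|\kappa|}{\rho}+|\nabla\kappa|\le C\eps^2n\qquad\text{in }\{\rho>0\}.
\end{equation}
\end{proposition}

\begin{proof}
{\it Step 1: Correction of $\vartheta$.} We work in the whole $(\rho,z)$-plane. Let $D_i$ be the section of $K_i$ by this plane, and $o_i=(0,z_i)$ its centre. The function $\mathbf 1_{D_i}f_2$ is smooth. For $p=(\rho,z)\ne o_i$ we set
\[
h_i(p)=2\int_1^\infty s^2(\mathbf 1_{D_i}f_2)\big(o_i+s(p-o_i)\big)ds,\qquad \theta_i=\rho\,h_i\,\big(\rho\,dz-(z-z_i)\,d\rho\big).
\]
The function $h_i$ is smooth and even in $\rho$. As $D_i$ is convex, $h_i$ vanishes outside the interior of $D_i$. Moreover
\[
d\theta_i=\rho\big(3h_i+(p-o_i)\cdot\nabla h_i\big)d\rho\wedge dz=-2\rho\,\mathbf 1_{D_i}f_2\,d\rho\wedge dz .
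\]
By \eqref{curl}, the form $\tilde\vartheta=\vartheta+\sum_i\theta_i$ is closed in $\R^2\setminus\{o_1,\dots,o_N\}$. Its periods are $\int_{\partial D_i}\vartheta=\int_{D_i}2\rho f_2\,d\rho\,dz$, and they vanish since $f_2$ is even in $\rho$. In view of \eqref{thest}, $\tilde\vartheta$ has a unique primitive $k_0$ tending to $0$ at infinity. It is even in $\rho$, because $\tilde\vartheta$ is invariant under $\rho\mapsto-\rho$.\smallskip

\noindent{\it Step 2: The axis.} Since $\tilde\vartheta$ vanishes on the axis, $k_0$ is constant on each of the $N+1$ intervals into which the points $o_i$ divide it. Its jump across $o_i$ is the integral of $\vartheta$ along the half of $\partial D_i$ which lies in $\{\rho>0\}$. By Stokes' theorem this equals
\[
\int_{D_i\cap\{\rho>0\}}2\rho f_2\,d\rho\,dz=\frac1\pi\int_{K_i}f_2\,dx ,
\]
which is zero by \eqref{zero}. Hence $k_0=0$ on all these intervals.

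Let $B_i$ be a closed disc of centre $o_i$ and of fixed radius, contained in the interior of $D_i$. Let $\psi$ be smooth, equal to $1$ outside $\bigcup B_i$, and given in each $B_i$ by a fixed radial function which vanishes near $o_i$. We put $k=\psi k_0$. This function is smooth, even in $\rho$ and zero on the axis, and the bounds on $\nabla^mk$ follow from \eqref{thest}.\smallskip

\noindent{\it Step 3: Proof of \eqref{kappa}.} On $B_i$ we have $n\ge c$. There the form $\kappa$ is $O(\eps^2)$ in $C^1$ and vanishes on the axis, so \eqref{kappa} holds. Outside $\bigcup B_i$ we have $\kappa=\sum\theta_i$, and it remains to prove that
\begin{equation}\label{hest}
|h_i(p)|+|\nabla h_i(p)|\le C\eps^2n(p)\qquad\text{for }p\in D_i\setminus B_i .
\end{equation}
For such a point, only the values $1\le s\le C$ contribute to $h_i$. Along the ray, the translate of $q$ which defines $K_i$ takes the values
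\[
q(s)=1-s^2\rho^2-s^{2l}\Big(\frac{z-z_i}\delta\Big)^{2l},\qquad\text{and}\qquad -q'(s)\ge2\big(1-q(1)\big)\ge c\quad\text{for }s\ge1 .
\]
Since $\Lambda$ is nondecreasing, \eqref{fest} gives
\[
|h_i(p)|+|\nabla h_i(p)|\le C\eps^2\int_1^C\big(\Lambda(q(s))+\Lambda'(q(s))\big)ds\le C\eps^2\Lambda(q(1)).
\]
As $\Lambda(q(1))=\delta n(p)$, this is \eqref{hest}.
\end{proof}

\section{Existence of equilibrium configurations}

\subsection{Proof of Theorem \ref{main}}

Let $g$ be the metric \eqref{metric}, with $A=1+\eps b$ and with $\nu,\omega,\bd,k$ given by Propositions \ref{pot}, \ref{balance} and \ref{kprop}. The slabs $\{|z-z_i|\le\delta\}$ contain the bodies and are pairwise disjoint.\smallskip

\noindent{\it Step 1: Regularity and global properties.} In Cartesian coordinates
\[
g=-e^{2\nu}dt^2+e^{-2\nu}\Big(|dy-\omega y^\perp dt|^2+\frac{e^{2k}-1}{\rho^2}(y\cdot dy)^2+e^{2k}A^2dz^2\Big).
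\]
Since $k$ is even in $\rho$ and vanishes on the axis, $\rho^{-2}k=\int_0^1(1-s)k_{\rho\rho}(s\rho,z)\,ds$ is a smooth axisymmetric function. Its derivatives of order $m$ are $O(\eps^2\langle x\rangle^{-4-m})$; one uses the integral formula where $\rho\le1+|z|$, and the quotient elsewhere. Thus $g$ is smooth on $\R^4$ and $\|g-\eta\|_{C^m}\le C_m\eps$. At infinity
\[
g=\eta+\frac M{4\pi|x|}\big(dt^2+|dx|^2\big)+O(|x|^{-2}),
\]
and the expansion can be differentiated. Hence $g$ is asymptotically flat with mass $M>0$. The functions $\nu,\omega,A$ are even in $z$, and so is $k$ by its construction. This gives the reflection symmetry.

For small $\eps$ the field $\partial_t$ is uniformly timelike, the slices $t=\text{const}$ are spacelike, and causal curves satisfy $|dx/dt|\le2$. So these slices are Cauchy hypersurfaces. Along a geodesic with tangent vector $v$, the quantities $g(v,v)$ and $g(v,\partial_t)$ are constant. The quadratic form $g(v,v)+2g(v,\partial_t)^2$ is uniformly equivalent to the Euclidean one. Therefore $v$ remains bounded and the geodesic is complete. This proves (i) and the last assertion of the theorem.\smallskip

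\noindent{\it Step 2: The Einstein tensor.} We claim that, pointwise and in Cartesian components,
\begin{equation}\label{claim}
\Ein(g)=\eps T_0+O(\eps^2n).
\end{equation}
Let $\hat g$ be the metric \eqref{metric} with the same $\nu,\omega,k$ and with $A=1$. It is also smooth, and $\|\hat g-\eta\|_{C^2}\le C\eps$. The frame $(e_0,e_1,\partial_\rho,\partial_z)$ differs by $O(\eps)$ from $(\partial_t,\rho^{-1}\partial_\phi,\partial_\rho,\partial_z)$. Lemma \ref{ricci}, together with \eqref{EM}, \eqref{fest} and \eqref{kappa}, gives
\[
\Ric(\hat g)=\tfrac\eps2\sigma\big(dt^2+|dx|^2\big)-2\eps n\rho^2\,dt\,d\phi+O(\eps^2n)
\]
off the axis, hence everywhere by continuity. The scalar curvature of $\hat g$ is then $\eps\sigma+O(\eps^2n)$, and
\begin{equation}\label{hat}
\Ein(\hat g)=\eps\big(\sigma\,dt^2-2n\rho^2\,dt\,d\phi\big)+O(\eps^2n).
\end{equation}

Next, $g-\hat g=e^{2k-2\nu}(2\eps b+\eps^2b^2)dz^2$. By \eqref{dom}, its $2$-jet at any point is $O(\eps n)$ and differs by $O(\eps^2n)$ from that of $2\eps b\,dz^2$. The Einstein tensor at a point is a smooth function of the $2$-jet of the metric at that point. Denoting by $\Ein'$ its linearization at $\eta$, we deduce from the mean value theorem that
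\begin{equation}\label{diff}
\Ein(g)-\Ein(\hat g)=\eps\Ein'(2b\,dz^2)+O(\eps^2n).
\end{equation}
The linearized Ricci tensor of $2b\,dz^2$ is $-\nabla_y^2b-(\Delta_yb)\,dz^2$. By \eqref{radial}, $\nabla_y^2b=-\tau|dy|^2+\rho^2n\,d\rho^2$ and $\Delta_yb=\rho^2n-2\tau$. Therefore
\begin{align*}
\Ein'(2b\,dz^2)&=(\Delta_yb)\big(-dt^2+|dy|^2\big)-\nabla_y^2b\\
&=(2\tau-\rho^2n)\,dt^2-\tau|dy|^2+n\rho^4d\phi^2 .
\end{align*}
Since $\sigma+2\tau-\rho^2n=n+\tau$, the sum of \eqref{hat} and \eqref{diff} is \eqref{claim}. As $n$ and $T_0$ vanish outside the bodies, (ii) follows.\smallskip

\noindent{\it Step 3: The energy condition.} On the bodies $g(\xi,\xi)=-(1-\rho^2)+O(\eps)\le-\frac1{2l}$ for small $\eps$. By Lemma \ref{rigid}, and by continuity on the axis, $u=\xi/\sqrt{-g(\xi,\xi)}$ is an eigenvector of $T=\Ein(g)$. Diagonalizing $T$ on the spacelike hyperplane $u^\perp$, we obtain the decomposition in $(E_w)$. The vector $u$, this hyperplane and its scalar product differ by $O(\eps)$ from those defined by $\eta$. Hence \eqref{claim} implies
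\[
\mu\ge\eps\mu_0-C\eps^2n,\qquad |p_a|\le\eps\tau+C\eps^2n .
\]
By \eqref{ratio},
\[
\mu\ge\eps(1-C\eps)\mu_0,\qquad |p_a|\le\eps\Big(\frac1{2\gamma+3}+C\eps\Big)\mu_0 .
\]
In view of \eqref{gamma}, we conclude that $\mu>0$ and $|p_a|\le w\mu$ in the interior of the bodies when $\eps$ is small enough. This proves (iii).\qed

\subsection{Proof of Theorem \ref{elas}}

For $x$ in the interior of $K_i$, let $X(t,x)$ be the image of $x$ under the rotation of angle $-t$ about the axis. The fibres of $X$ are the orbits of $\xi$. The tensor
\[
\Theta=T-\frac\mu2\,u\otimes u+\frac\mu2\,g=\sum_a\Big(\frac\mu2+p_a\Big)v_a\otimes v_a
\]
annihilates $u$. Since $\xi$ is Killing, we can write $\mu=\mu(X)$, $\Theta=\Theta_{AB}(X)\,dX^A\otimes dX^B$ and $g^{-1}(dX^A,dX^B)=H_0^{AB}(X)$, with smooth coefficients. For $H$ near $H_0(X)$ we define
\[
\varrho(X,H)=\frac{\mu(X)}2\left(1+\sqrt{\frac{\det H}{\det H_0(X)}}\,\right)+\frac12\Theta_{AB}(X)\big(H^{AB}-H_0^{AB}(X)\big).
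\]
At $H=H_0$ we have $\varrho=\mu$. As $(H_0^{-1})_{AB}\,dX^A\otimes dX^B=g+u\otimes u$, the tensor \eqref{elastic} equals
\[
\frac\mu2(g+u\otimes u)+\Theta-\mu g=T .
\]
The divergence of \eqref{elastic} is, up to sign, the contraction of the Euler--Lagrange expression with $dX$. It vanishes by the Bianchi identity, and $dX$ has rank $3$. Hence $X$ solves the Euler--Lagrange equations.

The principal symbol of these equations at a covector $\zeta$ is the second derivative of $\varrho$ along $s\mapsto dX+sY\otimes\zeta$ at $s=0$. We identify $Y$ with a vector of $u^\perp$ by means of $dX$, and use the frame $(v_a)$. Put $\zeta_0=\zeta(u)$ and let $\zeta'$ be the restriction of $\zeta$ to $u^\perp$. Then
\[
H(s)=(\mathrm{Id}+sY\otimes\zeta')(\mathrm{Id}+s\zeta'\otimes Y)-s^2\zeta_0^2\,Y\otimes Y,
\]
and $\det H(s)=(1+s\zeta'\cdot Y)^2-s^2\zeta_0^2|Y|^2$. It follows that
\[
\frac{d^2\varrho}{ds^2}\Big|_{s=0}=\sum_a\Big(\Big(\frac\mu2+p_a\Big)|\zeta'|^2-(\mu+p_a)\zeta_0^2\Big)Y_a^2 .
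\]
The symbol is diagonal, and the squares of the sound speeds are $(\frac\mu2+p_a)/(\mu+p_a)$. They lie in $[\frac14,\frac58]$, since $|p_a|\le\frac\mu3$.\qed

\subsection{Open problems}

\noindent{\it Problem 1.} Let $w^*$ be the infimum of the values of $w$ for which the force \eqref{linforce} can vanish between two nonzero divergence-free sources which satisfy $(E_w)$ and are separated by a plane. By Section 2, $\frac2{\sqrt3}-1\le w^*\le\frac14$. Is $w^*=\frac14$?\medskip

\noindent{\it Problem 2.} Our discs are under tension. Does Theorem \ref{main} have an analogue for bodies with nonnegative principal pressures, such as perfect fluids or collisionless matter?\medskip

\noindent{\it Problem 3.} Can the discs be made of a homogeneous elastic material whose law is prescribed in advance? Can such an equilibrium be stable?

\begin{thebibliography}{99}

\bibitem{ABS} L. Andersson, R. Beig, B. G. Schmidt, Rotating elastic bodies in Einstein gravity, {\it Comm. Pure Appl. Math.} {\bf 63} (2010), 559--589.

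\bibitem{AS} L. Andersson, B. G. Schmidt, Static self-gravitating many-body systems in Einstein gravity, arXiv:0905.1243 (2009).

\bibitem{BW} R. Bach, H. Weyl, Neue L\"osungen der Einsteinschen Gravitationsgleichungen, {\it Math. Z.} {\bf 13} (1922), 134--145.

\bibitem{BaW} J. M. Bardeen, R. V. Wagoner, Relativistic disks. I. Uniform rotation, {\it Astrophys. J.} {\bf 167} (1971), 359--423.

\bibitem{Be} R. Beig, The stationary $n$-body problem in general relativity, arXiv:1004.4073 (2010).

\bibitem{BGS} R. Beig, G. W. Gibbons, R. M. Schoen, Gravitating opposites attract, {\it Class. Quantum Grav.} {\bf 26} (2009), 225013; arXiv:0907.1193.

\bibitem{BSch} R. Beig, B. G. Schmidt, Relativistic elasticity, {\it Class. Quantum Grav.} {\bf 20} (2003), 889--904.

\bibitem{BS} R. Beig, R. M. Schoen, On static $n$-body configurations in relativity, {\it Class. Quantum Grav.} {\bf 26} (2009), 075014.

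\bibitem{CENS} P. T. Chru\'sciel, M. Eckstein, L. Nguyen, S. J. Szybka, Existence of singularities in two-Kerr black holes, {\it Class. Quantum Grav.} {\bf 28} (2011), 245017.

\bibitem{DH} W. Dietz, C. Hoenselaers, Two mass solutions of Einstein's vacuum equations: the double Kerr solution, {\it Ann. Physics} {\bf 165} (1985), 319--383.

\bibitem{HKWX} Q. Han, M. Khuri, G. Weinstein, J. Xiong, Kerr black hole uniqueness, arXiv:2608.23325 (2026).

\bibitem{HS} P. Hartman, G. Stampacchia, On some non-linear elliptic differential-functional equations, {\it Acta Math.} {\bf 115} (1966), 271--310.

\bibitem{He} J. Hennig, On the balance problem for two rotating and charged black holes, arXiv:1906.04847 (2019).

\bibitem{HR} C. Herdeiro, E. Radu, (H)airborne: two spinning black holes balanced by their synchronised scalar hair, arXiv:2305.15467 (2023).

\bibitem{LP} J. M. Lee, T. H. Parker, The Yamabe problem, {\it Bull. Amer. Math. Soc.} {\bf 17} (1987), 37--91.

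\bibitem{MzH} H. M\"uller zum Hagen, The static two body problem, {\it Proc. Cambridge Philos. Soc.} {\bf 75} (1974), 249--260.

\bibitem{NH} G. Neugebauer, J. Hennig, Non-existence of stationary two-black-hole configurations, {\it Gen. Relativ. Gravit.} {\bf 41} (2009), 2113--2130.

\bibitem{PS} H. Pfister, Ch. Schedel, {\it Class. Quantum Grav.} {\bf 4} (1987), 141.

\bibitem{Sy} J. L. Synge, {\it Relativity: The General Theory}, North-Holland, Amsterdam, 1960.

\bibitem{Wa} R. Wald, Gravitational spin interaction, {\it Phys. Rev. D} {\bf 6} (1972), 406--413.

\end{thebibliography}

\end{document}
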